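\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fD}{\mathscr{D}}
\newcommand{\fS}{\mathscr{S}}
\newcommand{\fB}{\mathscr{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dbar}{\overline{\mathcal{D}}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Nc}{N_{\mathrm{c}}}
\newcommand{\Nv}{N_{\mathrm{v}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

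\begin{document}

\title{Compressible steady water waves via the pressure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramadan and Walsh showed that a nondegenerate incompressible periodic water wave can be continued in the Mach number along a global curve of solutions to the free boundary isentropic Euler equations. Their argument rests on the theory of elliptic systems. We give a short proof that uses only scalar equations. The Bernoulli function solves an elliptic problem of its own, and solving that problem first makes the water wave equations triangular up to compact terms. We also find that blowup of the velocity can be measured in $C^1$, and that surface stagnation need not be listed as a separate alternative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The compressibility of water is slight, but it is not always negligible for surface waves. The standard example is Longuet-Higgins's explanation of microseisms~\cite{LH}. Exact traveling waves of the compressible equations are a recent development. Ramadan and Walsh~\cite{RW} obtained them by perturbing an incompressible wave in the Mach number, which justifies the expansion of Janzen~\cite{Janzen} and Rayleigh~\cite{Rayleigh}. Their main theorem continues the periodic waves found in this way along a global curve. Hou, Li, and Wang~\cite{HLW} have since constructed small-amplitude compressible waves in infinite depth and studied their stability. We know of no second proof of the global result.

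The difficulty in that result is compactness, because the velocity potential and the conformal map that fixes the domain are coupled at top order. In~\cite{RW} this is handled by computing the symbol of the linearized system, evaluating minors of its Lopatinskii matrix by residues, and invoking the estimates of Agmon, Douglis, and Nirenberg~\cite{ADN}. Properness then requires differentiating the system. The purpose of this paper is to show that the coupling can be undone. The Bernoulli function, which determines the pressure, is constant on the free surface and solves a scalar elliptic equation whose source involves only first derivatives of the velocity. One can therefore solve for it first, then for the potential, and last for the conformal map. The resulting gain of regularity gives both Fredholmness and properness.

\subsection{Governing equations}

We use the dimensionless variables of~\cite{RW}, in a frame moving with the wave. The fluid fills a domain $\fD\subset\R^2$ between a bed $\fB=\{y=-d\}$ and a free surface $\fS$, which may overhang. Let $\gamma\ge1$ be the adiabatic index, $\mu$ the square Mach number, and $g=1/F^2$, where $F$ is the Froude number. In terms of the relative velocity potential $\phi$, put
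\begin{equation}\label{def B}
 \B=\tfrac12|\nabla\phi|^2+gy,\qquad a=1-\mu(\gamma-1)\B,\qquad \E=\min\{a,\ a-\mu|\nabla\phi|^2\}.
\end{equation}
We call $\B$ the \emph{Bernoulli function}. The steady irrotational isentropic Euler equations are
\begin{equation}\label{euler}
 a\,\Delta\phi=\mu\nabla\phi\cdot\nabla\B\ \text{ in }\fD,\qquad
 \partial_\nu\phi=0\ \text{ on }\fS\cup\fB,\qquad
 \B=Q\ \text{ on }\fS,
\end{equation}
where $\nu$ is the normal and $Q$ is an unknown constant. The interior equation is elliptic when $\E>0$. It can then be written as $\nabla\cdot(\rho\nabla\phi)=0$, with
\begin{equation}\label{def rho}
 \rho=a^{1/(\gamma-1)}\ \text{ if }\gamma>1,\qquad \rho=e^{-\mu\B}\ \text{ if }\gamma=1.
\end{equation}
For $\mu>0$, the density is a constant multiple of $\rho$ and the speed of sound $c$ is given by $c^2=a/\mu$. Thus $\E=\mu(c^2-|\nabla\phi|^2)$, and ellipticity means that the flow is subsonic.

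Fix $k,h,\lambda>0$ and $\beta\in(0,1)$. Let $\D=\{\zeta=\xi+i\eta:-h<\eta<0\}$, with bottom $\Gamma_0$ and top $\Gamma_1$. By a \emph{wave} we mean a solution of~\eqref{euler} for which there is a bi-Lipschitz conformal map $f$ of $\Dbar$ onto $\overline{\fD}$, with $f(\Gamma_0)=\fB$ and $f(-ih)=-id$, such that
\[
 \phi\circ f=u+\lambda\xi,\qquad \im f=w+\eta+h-d .
\]
Here $u,w\in C^{2+\beta}(\Dbar)$ are $2\pi/k$-periodic in $\xi$, $u$ is odd in $\xi$, and $w$ is even in $\xi$ with mean zero on $\Gamma_1$. So $\fD$ has period $2\pi/k$ and conformal depth $h$. Up to a dilation of $\zeta$, these are the unknowns and normalizations of~\cite{RW}. Taking $\lambda>0$ is no restriction, since $\phi\mapsto-\phi$ is a symmetry.

A wave is \emph{incompressible} if $\mu=0$, and then $u=0$. Such a wave $(0,w_0,Q_0)$, with conformal map $f_0$ and $y_0=\im f_0$, is \emph{nondegenerate} if the linearized problem
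\begin{equation}\label{nondeg}
 \Delta\dot w=0\ \text{ in }\D,\qquad \dot w=0\ \text{ on }\Gamma_0,\qquad
 -\lambda^2\frac{\nabla y_0\cdot\nabla\dot w}{|\nabla y_0|^4}+g\dot w=\dot Q\ \text{ on }\Gamma_1
\end{equation}
has only the zero solution among constants $\dot Q$ and even periodic $\dot w\in C^{2+\beta}(\Dbar)$ with mean zero on $\Gamma_1$. This is the injectivity half of the condition imposed in~\cite{RW}.

\subsection{Statement of results}

Degeneration of the conformal map and of the velocity field is measured by
\[
 \Nc=\sup_{\Gamma_1}|f'|+\sup_{\substack{\zeta,\zeta'\in\partial\D\\ \zeta\ne\zeta'}}\frac{|\zeta-\zeta'|}{|f(\zeta)-f(\zeta')|},
 \qquad
 \Nv=\sup_{\fD}\big(|\nabla\phi|+|D^2\phi|\big)+|\mu|.
\]

\begin{theorem}[Global curve of periodic waves]\label{main}
Let $(0,w_0,Q_0)$ be a nondegenerate incompressible wave. There is a continuous curve
\[
 \mathscr C=\{(u(s),w(s),Q(s),\mu(s)):s\in\R\}\subset C^{2+\beta}(\Dbar)\times C^{2+\beta}(\Dbar)\times\R^2
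\]
of waves, each with $\inf\E>0$ and no stagnation point on $\fS$, that has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{p local} The curve passes through $(0,w_0,Q_0,0)$ at $s=0$. For small $|s|$ it is real analytic with $\mu(s)=s$, and this arc contains every wave near the given one.
\item\label{p analytic} Near each parameter value, $\mathscr C$ has a real-analytic reparameterization.
\item\label{p alt} One of two alternatives holds.
 \begin{enumerate}[label=\rm(A\arabic*),ref=\rm(A\arabic*)]
 \item\label{blowup} \textup{(Blowup)} The quantity $N=\Nc+\Nv+1/\inf\E$ tends to infinity as $|s|\to\infty$.
 \item\label{loop} \textup{(Closed loop)} The parameterization is periodic in $s$.
 \end{enumerate}
\item\label{p second} If $\mu$ has a positive zero, as it does in case~\ref{loop}, then the first such zero gives an incompressible wave different from $(0,w_0,Q_0)$.
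\end{enumerate}
\end{theorem}

\begin{corollary}[Limiting behavior]\label{cor}
In case~\ref{blowup}, one of the following occurs as $s\to\infty$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{c degenerate} \textup{(Degeneracy)} The quantity $\Nc+\Nv$ is unbounded, and so is
\[
 N_*=\|u\|_{C^2}+\|w\|_{C^2}+|\mu|+\frac1{\dist(\fS,\fB)}+\sup_{\substack{\zeta,\zeta'\in\Gamma_1\\ \zeta\neq\zeta'}}\frac{|\zeta-\zeta'|}{|f(\zeta)-f(\zeta')|}.
\]
\item\label{c sonic} \textup{(Sonic point)} We have $\inf\E\to0$. If $\mu>0$, then also $\inf(c^2-|\nabla\phi|^2)\to0$.
\end{enumerate}
Moreover, both quantities in~\ref{c degenerate} tend to infinity unless~\ref{c sonic} holds along some sequence $s_n\to\infty$.
\end{corollary}

\begin{remark}
Part~\ref{p local} is the convergent Janzen--Rayleigh expansion of~\cite[Theorem 3.3]{RW}. The remaining statements give the main theorem of that paper, in both its physical and its conformal form \cite[Theorems 1.5 and 4.1]{RW}. There are two improvements: the velocity is measured in $C^1$ rather than $C^{1+\beta}$, and the stagnation alternative is absent. The local results of~\cite{RW} on solitary waves and fronts are independent of the main theorem and are not treated here.
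\end{remark}

\begin{remark}
Two points of interpretation should be made explicit. First, \cite{RW} defines degeneracy as unboundedness, but displays each alternative as a limit. What its proof establishes is the divergence of a sum like $N$, and we read its statement in that sense. Neither proof excludes a curve that alternates forever between large and nearly sonic solutions. Second, as in~\cite{RW}, the curve may enter the region $\mu<0$, where there is no speed of sound. There we take the sonic alternative to mean $\inf\E\to0$. By~\ref{p second}, this can happen for $s>0$ only after a second incompressible wave has been reached.
\end{remark}

The ingredients of the proof have precedents. Our equation for $\B$ is the steady form of the wave equation for the enthalpy, which Lindblad and Luo~\cite{LL} use in the time-dependent problem. At $\mu=0$ it is the classical Poisson equation for the pressure. Working with $\log f'$ goes back to Levi-Civita~\cite{LC}. The shape of our operator equation is borrowed from Wahl\'en and Weber~\cite{WW}, who treat incompressible waves with vorticity by pairing an auxiliary Poisson problem with a logarithmic form of the Bernoulli condition. In their semilinear setting the Poisson problem gains regularity by itself. Here its source contains second derivatives of both unknowns, and the new step is to recover the gain from the pressure equation.

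\subsection{Plan of the article}

Section~\ref{s prelim} collects the linear estimates and the continuation theorem that we quote. In Section~\ref{s local} we derive the pressure equation and use it to reformulate the problem. Section~\ref{s global} contains the a priori estimate and the proofs of Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Preliminaries}\label{s prelim}

\subsection{Notation}

All function spaces on $\Dbar$ or $\Gamma_1$ consist of functions that are $2\pi/k$-periodic in $\xi$, and the words even and odd refer to $\xi$. We write $\|\cdot\|_r$ for the $C^r$ norm and $\langle\cdot\rangle$ for the mean over one period in $\xi$. Vectors in $\R^2$ are identified with complex numbers. Fix an exponent $\sigma\in(\beta,1)$, so that $C^{j+\sigma}$ embeds compactly in $C^{j+\beta}$.

\subsection{Linear problems}

\begin{lemma}\label{linear}
Let $\alpha\in(0,1)$.
\begin{enumerate}[label=\rm(\alph*)]
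\item\label{l div} Let $A\in C^\alpha$ be a symmetric matrix field with $A\ge\delta I$ for some $\delta>0$. Let $G\in C^\alpha$ be a vector field, and suppose that $A_{12}=G_2=0$ on $\Gamma_0$. For $e\in C^0$ and $p_1\in C^{1+\alpha}(\Gamma_1)$, the problem
\[
 \nabla\cdot(A\nabla p+G)=e\ \text{ in }\D,\qquad p=p_1\ \text{ on }\Gamma_1,\qquad p_\eta=0\ \text{ on }\Gamma_0
\]
has a unique weak solution $p\in C^1(\Dbar)$. It satisfies $\|p\|_{1+\alpha}\le C(\|G\|_\alpha+\|e\|_0+\|p_1\|_{1+\alpha})$, where $C$ depends on $A$ only through $\delta$ and $\|A\|_\alpha$. The map $(A,G,e,p_1)\mapsto p\in C^{1+\alpha}$ is real analytic.
\item\label{l neumann} For odd $e\in C^\alpha$ there is a unique odd $U\in C^{2+\alpha}$ with $\Delta U=e$ in $\D$ and $U_\eta=0$ on $\partial\D$. It satisfies $\|U\|_{2+\alpha}\le C\|e\|_\alpha$ and $\|U\|_{1+\alpha}\le C\|e\|_0$.
\item\label{l privalov} For real $\tau\in C^\alpha(\Gamma_1)$ there is a unique periodic holomorphic function $L\tau$ with $\re L\tau=\tau$ on $\Gamma_1$ and $\im L\tau=0$ on $\Gamma_0$. The operator $L$ is bounded from $C^{j+\alpha}(\Gamma_1)$ to $C^{j+\alpha}(\Dbar)$ for $j=0,1$, and $|\re L\tau|\le\|\tau\|_0$.
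\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{l div}, reflect across $\Gamma_0$, extending $A_{12}$ and $G_2$ antisymmetrically and everything else symmetrically. This gives a Dirichlet problem on an annulus, which is covered by \cite[Theorems 8.16, 8.33, and 8.34]{GT}. For analyticity near $A=A_0$, move $(A-A_0)\nabla p$ into $G$ and sum the Neumann series. For~\ref{l neumann}, reflection in both boundaries gives Poisson's equation on a torus with a source of mean zero, and the bounds are the interior estimates \cite[Theorems 4.6 and 8.32]{GT}. After reflection in $\Gamma_0$, part~\ref{l privalov} is Privalov's theorem together with the maximum principle; compare \cite[Appendix A]{CSV}.
\end{proof}

\subsection{Analytic global bifurcation theory}

\begin{theorem}[Global implicit function theorem]\label{gift}
Let $\X$ be a Banach space and $\Op\subset\X\times\R$ an open set. Let $\Hs=\Hs(z,\mu)\colon\Op\to\X$ be real analytic, with $D_z\Hs$ everywhere Fredholm of index zero. Suppose that $\Hs(z_0,0)=0$, that $D_z\Hs(z_0,0)$ is injective, and that $N\colon\Hs^{-1}(0)\to\R$ has compact sublevel sets. Then there is a continuous curve $(z(s),\mu(s))$, $s\in\R$, in $\Hs^{-1}(0)$ with these properties.
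\begin{enumerate}[label=\rm(\alph*)]
\item For small $|s|$ it is the analytic arc of the implicit function theorem, with $z(0)=z_0$ and $\mu(s)=s$. This arc contains all zeros near $(z_0,0)$.
\item It has a real-analytic reparameterization near each $s$.
\item Either $N\to\infty$ as $|s|\to\infty$, or the curve is periodic.
\item\label{g return} If it returns to $(z_0,0)$ at $s=T>0$, then it is $T$-periodic.
\end{enumerate}
\end{theorem}

This is the continuation theorem of Dancer~\cite{Dancer} and of Buffoni and Toland \cite[Theorem 9.1.1]{BT}, with the alternatives stated as in \cite[Theorem 6]{CSV}. Property~\ref{g return} comes from part (f) of the theorem in~\cite{BT}. Those references start from a simple bifurcation point. To obtain the form above, apply them to $(t;z,\mu)\mapsto(\Hs(z_0+z,\mu),\,\mu(t-\mu))$ with parameter $t$; the bifurcating curve stays in $\{t=\mu\}$ by analyticity. The same theory, in the form \cite[Theorem B.1]{CWW}, is used in~\cite{RW}.

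\section{Lightly compressible periodic waves}\label{s local}

\subsection{Conformal reformulation}

Let $\X$ be the Banach space of triples $z=(u,\tau,Q)$ in which $u\in C^{2+\beta}(\Dbar)$ is odd with $u_\eta=0$ on $\partial\D$, the function $\tau\in C^{1+\beta}(\Gamma_1)$ is even, and $Q\in\R$. Given $z$, set
\[
 f(\zeta)=-id+\int_{-ih}^{\zeta}e^{L\tau},\qquad y=\im f,\qquad \varphi=u+\lambda\xi,\qquad V=\nabla\varphi\,/\,\overline{f'} .
\]
Then $V$ is the physical velocity, viewed as a function of $\zeta$. We define $\B$, $a$, $\E$, and $\rho$ on $\Dbar$ by~\eqref{def B} and~\eqref{def rho}, with $V$ in place of $\nabla\phi$. The function $y\in C^{2+\beta}$ is even and harmonic, and equals $-d$ on $\Gamma_0$. The mean $\langle f'\rangle$ is real and independent of $\eta$, so $w=y-\eta-h+d$ has mean $h(\langle f'\rangle-1)$ on $\Gamma_1$. Since H\"older spaces are Banach algebras, $y\in C^{2+\beta}$ and $f',V,\B,a\in C^{1+\beta}$ depend analytically on $(z,\mu)$.

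Let $\Op$ be the set of $(z,\mu)\in\X\times\R$ such that
\[
 f\text{ is bi-Lipschitz on }\Dbar,\qquad \E>0\ \text{ on }\Dbar,\qquad \varphi_\xi>0\ \text{ and }\ Q>gy\ \text{ on }\Gamma_1 .
\]
It is open, because on a convex set the first condition survives uniformly small changes of $f'$. By conformal invariance, a point of $\Op$ defines a wave exactly when
\begin{subequations}\label{system}
\begin{alignat}{2}
 \Delta u&=\frac{\mu}{a}\nabla\varphi\cdot\nabla\B &\qquad&\text{in }\D,\label{interior}\\
 \tau&=\log\varphi_\xi-\tfrac12\log(2Q-2gy) &&\text{on }\Gamma_1,\label{bernoulli}\\
 \langle f'\rangle&=1. &&\label{mean}
\end{alignat}
\end{subequations}
Here~\eqref{bernoulli} is the condition $\B=Q$, since $|V|=e^{-\tau}\varphi_\xi$ on $\Gamma_1$.

Conversely, every wave with $\E>0$ and no surface stagnation arises in this way. Indeed, $f'$ never vanishes, and it is real with mean $1$ on $\Gamma_0$. It therefore has a periodic logarithm that is real on $\Gamma_0$, and so $f'=e^{L\tau}$ with $\tau=\log|f'|$ on $\Gamma_1$. Likewise $\varphi_\xi$ has no zeros on $\Gamma_1$ and has mean $\lambda$, so it is positive there.

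\subsection{The pressure equation}

\begin{lemma}[Pressure identity]\label{identity}
At every point of $\Op$, whether or not it solves~\eqref{system},
\begin{equation}\label{pressure}
 \Delta\B-\nabla\cdot\big(|f'|^{-2}\Delta u\,\nabla\varphi\big)=-2\det DV\ \text{ weakly in }\D,\qquad \B_\eta=gy_\eta\ \text{ on }\Gamma_0 .
\end{equation}
\end{lemma}

\begin{proof}
In the physical variables, any smooth $\phi$ satisfies
\[
 \Delta\big(\tfrac12|\nabla\phi|^2+gy\big)-\nabla\cdot(\Delta\phi\,\nabla\phi)=|D^2\phi|^2-(\Delta\phi)^2=-2\det D^2\phi .
\]
By mollification, this holds weakly for $\phi=\varphi\circ f^{-1}\in C^2$. Composing with $f$ and multiplying by $|f'|^2$ gives the first identity. For the second, write $|V|^2=|\nabla\varphi|^2e^{-2\re L\tau}$. Both factors have zero $\eta$-derivative on $\Gamma_0$, because $\varphi_\eta$ and $\im L\tau$ vanish along $\Gamma_0$.
\end{proof}

For a solution we may substitute~\eqref{interior} into~\eqref{pressure}. The left side becomes $\nabla\cdot(A\nabla\B)$, where
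\[
 A=I-\frac{\mu}{a|f'|^2}\,\nabla\varphi\otimes\nabla\varphi .
\]
The eigenvalues of $A$ are $1$ and $(a-\mu|V|^2)/a$, so $A$ is positive definite throughout $\Op$. For arbitrary $(z,\mu)\in\Op$ we may therefore define $b$, and then the odd function $\K=\K(z,\mu)$, by the two linear problems
\begin{gather}
 \nabla\cdot(A\nabla b)=-2\det DV\ \text{ in }\D,\qquad b=Q\ \text{ on }\Gamma_1,\qquad b_\eta=gy_\eta\ \text{ on }\Gamma_0,\label{def b}\\
 \Delta\K=\frac\mu a\nabla\varphi\cdot\nabla b\ \text{ in }\D,\qquad \K_\eta=0\ \text{ on }\partial\D.\label{def K}
\end{gather}

\begin{lemma}[Gain of regularity]\label{gain}
The map $\K\colon\Op\to C^{2+\sigma}(\Dbar)$ is well defined and real analytic, and it vanishes when $\mu=0$. The norm $\|\K\|_{2+\sigma}$ is bounded in terms of
\[
 \|u\|_{1+\sigma},\quad \|\tau\|_\sigma,\quad \|V\|_1,\quad |Q|,\quad |\mu|,\quad\text{and}\quad 1/\inf\E .
\]
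\end{lemma}

\begin{proof}
The listed quantities bound $f'$, $1/f'$, $1/a$, and $A$ in $C^\sigma$. They also bound $y$ in $C^{1+\sigma}$ and $\det DV$ in $C^0$. All of these depend analytically on $(z,\mu)\in\Op$, and $A\ge\min\{1,\E/a\}I$.

Since $y$ is harmonic, \eqref{def b} is the problem of Lemma~\ref{linear}\ref{l div} for $p=b-gy$, with $G=g(A-I)\nabla y$. We have $A_{12}=G_2=0$ on $\Gamma_0$ because $\varphi_\eta=0$ there. This gives $b\in C^{1+\sigma}$, with a bound and analytic dependence. The problem is invariant under $\xi\mapsto-\xi$, so $b$ is even. The source in~\eqref{def K} is then odd and of class $C^\sigma$, and Lemma~\ref{linear}\ref{l neumann} finishes the proof.
\end{proof}

\subsection{Abstract operator equation}

Define the real-analytic map $\Hs\colon\Op\to\X$ by
\[
 \Hs(z,\mu)=\Big(u-\K,\ \ \tau-\big(\log\varphi_\xi-\tfrac12\log(2Q-2gy)\big)\big|_{\Gamma_1},\ \ \langle f'\rangle-1\Big).
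\]

\begin{lemma}[Equivalence]\label{equiv}
The zeros of $\Hs$ are exactly the solutions of~\eqref{system} in $\Op$.
\end{lemma}

\begin{proof}
Assuming~\eqref{bernoulli}, we must show that $u=\K$ is equivalent to~\eqref{interior}. The function $r=\B-b\in C^1(\Dbar)$ satisfies $r=0$ on $\Gamma_1$ and $r_\eta=0$ on $\Gamma_0$. By~\eqref{def K} we have $A\nabla b=\nabla b-|f'|^{-2}\Delta\K\,\nabla\varphi$. Subtracting~\eqref{def b} from~\eqref{pressure} thus gives
\begin{equation}\label{eq r}
 \Delta r=\nabla\cdot\big(|f'|^{-2}\Delta(u-\K)\,\nabla\varphi\big).
\end{equation}
If $u=\K$, then $r$ is harmonic and hence zero, so~\eqref{def K} becomes~\eqref{interior}. Conversely, if~\eqref{interior} holds, then $\Delta(u-\K)=(\mu/a)\nabla\varphi\cdot\nabla r$, and~\eqref{eq r} reads $\nabla\cdot(A\nabla r)=0$. The uniqueness statements in Lemma~\ref{linear} now give first $r=0$ and then $u=\K$.
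\end{proof}

\subsection{Local bifurcation}

\begin{lemma}[Fredholmness and nondegeneracy]\label{fredholm}
The operator $D_z\Hs$ is Fredholm of index zero at every point of $\Op$. It is injective at the point $(z_0,0)$ given by a nondegenerate incompressible wave.
\end{lemma}

\begin{proof}
The map $\K$ is analytic into $C^{2+\sigma}$, the term $\log(2Q-2gy)$ is analytic into $C^{2+\beta}(\Gamma_1)$, and the last component of $\Hs$ is scalar. So $D_z\Hs$ differs by a compact operator from the isomorphism
\[
 (\dot u,\dot\tau,\dot Q)\longmapsto\big(\dot u,\ \dot\tau-(\dot u_\xi/\varphi_\xi)|_{\Gamma_1},\ \dot Q\big).
\]

Now let $(\dot u,\dot\tau,\dot Q)$ be in the kernel at $(z_0,0)$. Then $\dot u=0$, because $\K(\cdot,0)=0$. The corresponding variation $\dot w$ of $y$ is even and harmonic, and it vanishes on $\Gamma_0$. By the third component of $\Hs$, it has mean zero on $\Gamma_1$. On $\Gamma_1$ we also have
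\[
 \dot\tau=\frac{\nabla y_0\cdot\nabla\dot w}{|\nabla y_0|^2},\qquad
 \dot\tau+\frac{\dot Q-g\dot w}{2Q_0-2gy_0}=0,\qquad
 2Q_0-2gy_0=\frac{\lambda^2}{|\nabla y_0|^2},
\]
where the first relation comes from $\tau=\log|\nabla y|$ and the other two from~\eqref{bernoulli}. Together they give~\eqref{nondeg}. Hence $\dot w=0$ and $\dot Q=0$, and then $\dot\tau=0$.
\end{proof}

\section{Subsonic periodic waves}\label{s global}

\subsection{A priori estimates and properness}

\begin{lemma}[Properness]\label{proper}
For each $M$, the set of zeros of $\Hs$ with $N\le M$ is compact in $\X\times\R$.
\end{lemma}

\begin{proof}
Consider such a zero. Below, ``bounded'' means bounded in terms of $M$ and the fixed parameters.

\emph{Step 1: first bounds.} The quotient $(\zeta-\zeta')/(f(\zeta)-f(\zeta'))$ is holomorphic in each variable and has a finite supremum. The maximum principle in each variable therefore gives
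\begin{equation}\label{chord}
 |f(\zeta)-f(\zeta')|\ge|\zeta-\zeta'|/M\qquad\text{for all }\zeta,\zeta'\in\Dbar .
\end{equation}
Hence $|\tau|\le\log M$, and so $1/M\le|f'|\le M$ on $\Dbar$. By the chain rule, $V$ and $\B$ are bounded in $C^1$. It follows that $Q$ and $\nabla\varphi$ are bounded. Also $a\ge\E\ge1/M$.

\emph{Step 2: no stagnation.} By Step 1, $\nabla\log\rho=-(\mu/a)\nabla\B$ is bounded, say by $C>0$. Since $\nabla\cdot(\rho\nabla\varphi)=0$, there is a stream function $\psi$ with $(\psi_\eta,-\psi_\xi)=\rho\nabla\varphi$. It solves $\Delta\psi=\nabla\log\rho\cdot\nabla\psi$ and is constant on $\Gamma_0$ and on $\Gamma_1$. The upper constant is the larger one, because $\psi_\eta>0$ on $\Gamma_1$.

Let $\psi_\pm(\eta)$ solve $\psi_\pm''=\pm C\psi_\pm'$ with the same boundary values as $\psi$. The comparison principle gives $\psi_+\le\psi\le\psi_-$. So on $\Gamma_1$ the derivative $\psi_\eta$ lies between $\psi_-'(0)$ and $\psi_+'(0)=e^{Ch}\psi_-'(0)$. As $\rho$ is constant on $\Gamma_1$ and $\langle\varphi_\xi\rangle=\lambda$, we obtain
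\begin{equation}\label{no stagnation}
 \varphi_\xi\ge\lambda e^{-Ch},\qquad 2Q-2gy=|V|^2\ge(\lambda e^{-Ch}/M)^2\qquad\text{on }\Gamma_1 .
\end{equation}

\emph{Step 3: regularity.} The right side of~\eqref{interior} is bounded, so $u$ is bounded in $C^{1+\sigma}$ by Lemma~\ref{linear}\ref{l neumann}. Then~\eqref{bernoulli} and~\eqref{no stagnation} bound $\tau$ in $C^\sigma$, and hence $y$ in $C^{1+\sigma}$. Lemma~\ref{gain} now bounds $u=\K$ in $C^{2+\sigma}$. A second use of~\eqref{bernoulli} bounds $\tau$ in $C^{1+\sigma}$.

Every sequence of zeros with $N\le M$ therefore has a subsequence that converges in $\X\times\R$. The inequalities~\eqref{chord}, \eqref{no stagnation}, and $\E\ge1/M$ pass to the limit, which consequently lies in $\Op$. By continuity, the limit is a zero of $\Hs$ with $N\le M$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
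The given wave has $\E=1$ and $|V|=\lambda/|f'|>0$, so it corresponds to a zero $(z_0,0)$ of $\Hs$. Lemmas~\ref{fredholm} and~\ref{proper} verify the hypotheses of Theorem~\ref{gift}. By Lemma~\ref{equiv}, the resulting curve consists of waves. Moreover $w\in C^{2+\beta}$ depends analytically on $\tau$, and every wave near the given one is a zero of $\Hs$ near $(z_0,0)$. This proves~\ref{p local}, \ref{p analytic}, and~\ref{p alt}.

Let $T$ be the first positive zero of $\mu$, so that $\mu>0$ on $(0,T)$. If $z(T)=z_0$, then the curve is $T$-periodic by Theorem~\ref{gift}\ref{g return}. This gives $\mu(T-\varepsilon)=\mu(-\varepsilon)=-\varepsilon$ for small $\varepsilon>0$, a contradiction. Hence~\ref{p second} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\Nc+\Nv$ is bounded along a sequence $s_n\to\infty$. Then $\inf\E\to0$ along it, by~\ref{blowup}. Since $|1-\E|\le C|\mu|$ along this sequence, $\mu$ stays away from zero. For $\mu>0$ we conclude that $\inf(c^2-|\nabla\phi|^2)=\mu^{-1}\inf\E\to0$.

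It remains to check that a bound on $N_*$ gives a bound on $\Nc+\Nv$. Such a bound controls $|f'|$ from above and below on $\Gamma_1$, and hence on $\Dbar$. The chain rule then bounds $\Nv$. In the second term of $\Nc$, pairs of points in $\Gamma_1$ are controlled by $N_*$. Pairs in $\Gamma_0$ are controlled by the lower bound on $f'$, which is positive there. For a mixed pair,
\[
 \frac{|\zeta-\zeta'|}{|f(\zeta)-f(\zeta')|}\le1+\frac{2\sup|f-\id|}{\dist(\fS,\fB)},
\]
and $f-\id$ is bounded because it is periodic, has bounded derivative, and takes a fixed value at $-ih$.
\end{proof}

\end{document}
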